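# A short proof of the positive density of prime curvatures in Apollonian packings

Claude

*Autonomous unpublished manuscript*

**Summary:** We give a short proof of Bourgain's theorem that a positive proportion of the primes are curvatures in every primitive integral Apollonian packing. The proportion obtained is $1/8$, which is optimal. The argument is a mean square estimate for an average of theta series. It uses no spectral theory, no sieve and no exponential sums over primes.

## Introduction

Let $\mathcal P$ be an integral Apollonian circle packing that is primitive, that is, whose curvatures have no common factor. The study of which integers occur as curvatures began in [GLMWY]. Sarnak [S] found shifted binary quadratic forms whose primitive values are curvatures, and Bourgain and Fuchs [B-F] used them to show that the curvatures have positive density. Bourgain [B, Theorem 2] then proved that for large $X$ at least $cX/\log X$ primes up to $X$ are curvatures, with $c>0$ absolute. We prove this in the following form.

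**Theorem.** *For every large $X$ there is a class $r \bmod 24$, with $(r,24)=1$, such that all but*
$$O_{\mathcal P}\big(X\exp(-\tfrac1{21}(\log X)^{1/3})\big)$$
*of the primes $p\le X$ with $p\equiv r \pmod{24}$ are curvatures in $\mathcal P$. In particular, at least $(\frac18-o(1))X/\log X$ primes up to $X$ are curvatures in $\mathcal P$.*

The constant $1/8$ cannot be increased, since in the packing generated by $(-11,21,24,28)$ every prime curvature is $13 \bmod 24$ (see [B-K, §1.1]).

Only the proof is new. Bourgain and Kontorovich [B-K] showed that all but $O(X^{1-\eta})$ admissible integers up to $X$ are curvatures, which is stronger. Their proof rests on a uniform spectral gap and on orbit counting in infinite volume, as do its extensions [Z], [FSZ]. The proof in [B] builds a family of forms by orbit counting, sieving and random selection. It evaluates the Gauss sums explicitly, treats three ranges of denominators, and reaches the primes through their majorant property.

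We keep the outline of [B]. We average over a family of forms and estimate the minor arcs in $L^2$, using Kloosterman sums for different discriminants and equivalence of forms for equal ones. There are three main simplifications.

1. The family is explicit and depends polynomially on two short parameters. Everything we need about its distribution in residue classes comes from counting roots of a quadratic polynomial.
2. The Farey arcs overlap at most twice, so Parseval's identity handles the forms of equal discriminant. All other pairs are covered by one estimate, valid for every denominator, and no Gauss sum is evaluated.
3. The truncated singular series is compared in mean square with a positive Euler product. The exceptional set is then much smaller than the set of primes, so the prime number theorem modulo $24$ finishes the proof.

Besides that theorem and elementary estimates, we quote only the classical bound for Kloosterman and Salié sums: for a real character $\chi$ modulo $q$ and integers $h,l$,
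$$\sum_{u \bmod q}^{*}\chi(u)\,e_q(hu+l\bar u)\ll_\varepsilon q^{1/2+\varepsilon}(q,h)^{1/2}.\tag{K}$$
See [I-K, Corollary 11.12 and §12.3]. The sum factors over prime powers. For primes the bound is due to Weil and Salié, and for higher powers it is elementary, the local conductor of $\chi$ dividing $p$ or $8$.

Here $e(y)=e^{2\pi iy}$, $e_q(y)=e(y/q)$, a star restricts a sum to units, and $\bar u$ is the inverse of $u$. We write $\tau$ for the divisor function and $\mathbb E$ for an average over a finite set. Implied constants depend only on $\mathcal P$ and $\varepsilon$.

We recall Sarnak's forms. Let $\mathcal S$ be the set of ordered quadruples of curvatures of four mutually tangent circles in $\mathcal P$. Each $v=(a,b,c,d)\in\mathcal S$ has greatest common divisor $1$ and satisfies Descartes' equation
$$(a-c)^2+(b-d)^2=2(a+c)(b+d).\tag{D}$$
The set $\mathcal S$ is stable under permutations and under the reflection $c\mapsto c'=2(a+b+d)-c$, and likewise for the other entries. Put
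$$f_v(x)=x^{\mathsf T}Mx,\qquad M=\begin{pmatrix}A&B\\B&C\end{pmatrix},\qquad A=a+b,\quad 2B=a+b-c+d,\quad C=a+d.$$
By (D), $B$ is an integer and $AC-B^2=a^2$. A prime dividing $A,B,C$ would divide $a,b,c,d$, so $(A,B,C)=1$. Sarnak observed that
$$f_v(x)-a\ \text{ is a curvature in $\mathcal P$ for every primitive } x\in\mathbb Z^2.\tag{S}$$

Here is a proof in the manner of Conway's topograph [C]. Put $\varphi=f_v-a$, and call a basis $(y,z)$ of $\mathbb Z^2$ marked if $(a,\varphi(y),\varphi(y-z),\varphi(z))\in\mathcal S$. The standard basis is marked. If $(y,z)$ is marked, so are $(z,y)$ and $(y,y-z)$, by permutation. So is $(y,-z)$, because the parallelogram law reads
$$\varphi(y+z)=2\big(a+\varphi(y)+\varphi(z)\big)-\varphi(y-z).$$
By Euclid's algorithm every basis is marked, which gives (S).

## (0). An explicit family of quadruples

Let $X$ be large and set
$$Q=\lfloor\exp((\log X)^{1/3})\rfloor,\qquad U=Q^3,\qquad T=Q^{150},\qquad R=Q^{163}.$$
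Then $R\ll X^\varepsilon$. Every fixed power of $\log X$ is $O(Q^\varepsilon)$, and so is $\tau(m)$ for $m\le R^5$.

Call $v=(a,b,c,d)\in\mathcal S$ *good* if $a>b,c,d>0$. Good quadruples exist: take a quadruple with positive entries, reflect a smallest entry, and move it to the front. If $v$ is good, so are
$$L_2v=(b',a,c,d),\qquad L_3v=(c',b,a,d),\qquad L_4v=(d',b,c,a).$$
Each $L_i$ is invertible, and the second largest entry of $L_iv$ is in position $i$. Hence the $3^k$ words of length $k$ in the $L_i$, applied to a fixed good $v_0$, give distinct good quadruples.

We bound their size by averaging, an idea used by Boyd [Bo]. With $\ell(v)=2a+b+c+d$,
$$\ell(L_2v)+\ell(L_3v)+\ell(L_4v)=15a+8(b+c+d)\le 8\ell(v).$$
So at least half of the $3^k$ quadruples have $\ell\le2(8/3)^k\ell(v_0)$. Since $\log3/\log(8/3)>1.1$,
$$\text{there are }\gg T^{11/10}\text{ good quadruples with }a\le T.\tag{0.1}$$

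As in [GLMWY], the circles tangent to two fixed circles give a quadratic polynomial. By induction on $t$,
$$L_3^tv=(a_t,b,a_{t-1},d),\qquad a_t=(b+d)t^2+(a-c+b+d)t+a.$$
Suppose that $k$ divides the coefficients of $t^2$ and $t$. Then $k$ divides $b+d$ and $a-c$, hence also $(b-d)^2$ by (D). If in addition $k\mid a$, then $k\mid c$ and $k^2\mid(b-d)^2$, so $k$ divides $a,2b,c,2d$. Therefore
$$\text{the polynomial }a_t\text{ is nonconstant modulo every odd prime }p\nmid d,\tag{0.2}$$
$$\text{its coefficients have greatest common divisor }1\text{ or }2.\tag{0.3}$$

For good $v$ and $s,t\ge0$, consider the good quadruple
$$v(s,t)=L_3^t\,L_4\,L_3^s\,v,$$
and let $a(s,t)$ be its first entry. Then
$$\Phi_v(s,t,x)=f_{v(s,t)}(x)-a(s,t)$$
is a polynomial in $s,t,x_1,x_2$ with integer coefficients.

Let $p\ge5$ and $n\in\mathbb Z$. The last entry of $L_4L_3^sv$ is $a_s$, which by (0.3) is prime to $p$ for at least $p-2$ classes $s \bmod p$. For these $s$, the polynomial $a(s,t)$ is nonconstant in $t$ modulo $p$, by (0.2). Hence
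$$\mathbb E_{s,t \bmod p}\ 1_{[a(s,t)\not\equiv 0,\,-n \ (\mathrm{mod}\ p)]}\ \ge\ \Big(1-\frac2p\Big)\Big(1-\frac4p\Big).\tag{0.4}$$

Next we treat the primes $2$ and $3$. At $x=(1,0),(1,-1),(0,1)$, the values of $\Phi_v(0,0,x)$ are the last three entries of $v(0,0)$. By (D) and primitivity, no prime divides all three. Choosing $x$ separately modulo $8$ and modulo $3$, we find $x$ with $(x_1,x_2,24)=1$ and $\Phi_v(0,0,x)$ prime to $24$. By the pigeonhole principle there are a reduced class $r \bmod 24$ and a set $\mathcal B$ of $\gg T^{11/10}$ quadruples from (0.1) such that
$$\Phi_v(s,t,x)\equiv r \pmod{24}\ \text{ is soluble with }(x_1,x_2,24)=1,\text{ for every }v\in\mathcal B.\tag{0.5}$$

## (1). The associated quadratic forms

Let $\mathcal F$ be the family of forms $f_{v(s,t)}$ with $v\in\mathcal B$ and $1\le s,t\le U$, counted with multiplicity. For $f,f'\in\mathcal F$ we write $a,a'$ for the first entries of their quadruples. Let $\mathcal F_a$ be the subfamily with a given value of $a$.

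We have $a\ll TU^4$, so $a\le R$. A form determines its quadruple, and $v\mapsto v(s,t)$ is injective for fixed $s,t$. Thus each form occurs at most $U^2$ times, and
$$|\mathcal F|\gg U^2T^{11/10}=U^2Q^2R.\tag{1.1}$$
Since $A,C<2a$ and $\det M=a^2$,
$$\tfrac a4|x|^2\le f(x)\le4a|x|^2.\tag{1.2}$$
The elementary divisors of $M$ are $1$ and $a^2$, so for any integer $h$
$$\#\{x \bmod q:\ hMx\equiv0\}=(q,h)(q,ha^2).\tag{1.3}$$

We need two properties of $\mathcal F$. The first is that large common factors are rare:
$$\mathbb E_{f,f'\in\mathcal F}\ 1_{[(a,a')>Q^{1/6}]}\ll Q^{-1/18+\varepsilon}.\tag{1.4}$$
Fix $v$ and $s$, and suppose that $k$ divides $a(s,t)$ at $t_1<t_2<t_3$. Then $k$ divides each coefficient of this polynomial in $t$ multiplied by the Vandermonde determinant of the $t_i$. By (0.3), $k\le2(t_3-t_1)^3$. So the proportion of $f'\in\mathcal F$ with $k\mid a'$ is $O(k^{-1/3}+U^{-1})$. Summing over the divisors $k>Q^{1/6}$ of $a$ gives (1.4).

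The second property concerns forms of equal discriminant. Let $\rho_a(m)$ be the number of pairs $(f,x)$ with $f\in\mathcal F_a$, $x$ primitive and $f(x)=m$. We claim that
$$\frac1{|\mathcal F|^2}\sum_a a^2\sum_{m\ge1}\rho_a(m)^2e^{-m/X}\ll XQ^{-1+\varepsilon}.\tag{1.5}$$

Given such a pair, there is $\gamma\in SL_2(\mathbb Z)$ with first column $x$ for which
$$f(\gamma y)=my_1^2+2B_1y_1y_2+C_1y_2^2,\qquad 0\le B_1<m,\qquad B_1^2+a^2=mC_1.$$
If two pairs $(f_0,x_0)$ and $(f,x)$ give the same $B_1$, then $f=f_0\circ\delta$ and $x=\delta^{-1}x_0$ for some $\delta\in SL_2(\mathbb Z)$. The values of $f_0$ at the columns of $\delta$ are $A,C<2a$, so (1.2) leaves $O(1)$ choices for $\delta$. Each $B_1$ therefore arises from $O(U^2)$ pairs.

Let $k$ be the largest integer with $k\mid a$ and $k^2\mid m$. Then $k\mid B_1$, and $B_1/k$ is a square root of $-(a/k)^2$ modulo $m/k^2$. By the maximality of $k$, there are at most two such roots modulo each prime power exactly dividing $m/k^2$. This leaves at most $k\tau(m)$ values of $B_1$, and so
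$$\rho_a(m)\ll U^2\,\tau(m)\,k.\tag{1.6}$$

Moreover, suppose that $k\mid a$ and $k^2\mid f(x)$. The identities
$$Af(x)=(Ax_1+Bx_2)^2+a^2x_2^2,\qquad Cf(x)=(Bx_1+Cx_2)^2+a^2x_1^2$$
show that $Mx\equiv0 \pmod k$. By (1.3), $x$ lies in one of $k$ classes modulo $k$. Using (1.2) and $ak^2\le X$, we get
$$\sum_{k^2\mid m}\rho_a(m)e^{-m/X}\ll|\mathcal F_a|\,\frac X{ak}\qquad(k\mid a).$$
Apply (1.6) to one factor $\rho_a(m)$ in (1.5) and sum over $k\mid a$. By (1.1), the terms with $\tau(m)\le Q$ contribute
$$\ll\frac{U^2Q}{|\mathcal F|^2}\sum_a a\,\tau(a)\,|\mathcal F_a|\,X\ll\frac{U^2Q^{1+\varepsilon}R}{|\mathcal F|}X\ll XQ^{-1+\varepsilon}.$$
For the other terms, (1.6) gives $\rho_a(m)\ll|\mathcal F|R\,\tau(m)$. They contribute
$$\ll R^5Q^{-820}\sum_m\tau(m)^{822}e^{-m/X}\ll XQ^{-5}(\log X)^{O(1)}.$$
This proves (1.5).

## (2). The generating function

Define
$$\omega_f(n)=a\sum_{\substack{x\text{ primitive}\\ f(x)-a=n}}e^{-2\pi f(x)/X},\qquad \omega=\mathbb E_{f\in\mathcal F}\,\omega_f,\qquad \hat\omega(\theta)=\sum_n\omega(n)e(n\theta).$$
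By (S), $n$ is a curvature whenever $\omega(n)\ne0$.

As in [B], we detect primitivity by a truncated Möbius sum. Let $D=X^{1/100}$ and
$$S_f(\theta)=a\,e(-a\theta)\sum_{j\le D}\mu(j)\sum_{x\in\mathbb Z^2}e\big((\theta+i/X)\,j^2f(x)\big),\qquad S=\mathbb E_{f\in\mathcal F}\,S_f.$$
The difference $S_f-\hat\omega_f$ comes from $x=0$, which contributes $O(RD)$, and from the terms with $j>D$ and $x\ne0$. The Fourier coefficients of the latter part have $\ell^1$-norm $\ll\sum_{j>D}X/j^2\ll X/D$, by (1.2). Each of them is $O(X^\varepsilon)$, because $f(x)=m$ expresses $Am$ as a sum of two squares. Hence
$$\|S_f-\hat\omega_f\|_2^2\ll X^{1+\varepsilon}/D\ll X/Q.\tag{2.1}$$

Let $N=\lfloor\sqrt X\rfloor$. For $q\le N$ and $(u,q)=1$, put
$$\mathcal M(q,u)=\Big\{\theta=\frac uq+\beta:\ |\beta|<\frac1{qN}\Big\}\subset\mathbb R/\mathbb Z.$$
These arcs cover the circle, by Dirichlet's theorem. No arc contains the centre of another, so every point lies in at most two of them.

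On $\mathcal M(q,u)$ write $w=\beta+i/X$, so that $|w|\le2/(qN)$. As in Kloosterman's method [Kl], split $x$ into classes modulo $q$ and apply Poisson summation to the Gaussian. Since $\det M=a^2$, this gives
$$S_f(\theta)=\frac{i\,e(-a\theta)}{2w}\sum_{j\le D}\frac{\mu(j)}{j^2}\sum_{\xi\in\mathbb Z^2}g_{f,j}(u,\xi)\,E_{f,j}(\xi),\tag{2.2}$$
where
$$g_{f,j}(u,\xi)=\mathbb E_{x \bmod q}\ e_q\big(uj^2f(x)+\xi\cdot x\big),\qquad E_{f,j}(\xi)=e\Big(-\frac{\xi^{\mathsf T}M^{-1}\xi}{4j^2q^2w}\Big).$$
The factor $E_{f,j}(\xi)$ does not depend on $u$, and $E_{f,j}(0)=1$. By (1.2),
$$|E_{f,j}(\xi)|\le\exp\Big(-\frac{\pi|\xi|^2}{8aj^2q^2X|w|^2}\Big).$$
Since $\sum_{\xi\ne0}e^{-\lambda|\xi|^2}\ll1/\lambda$ for all $\lambda>0$, it follows that
$$\sum_{\xi\ne0}|E_{f,j}(\xi)|\ll RD^2q^2X|w|^2\ll RD^2qN|w|.\tag{2.3}$$

## (3). Correlation of Gauss sums

For $f,f'\in\mathcal F$ put
$$\kappa(q)=\big((q,a^2)\,(q,a'^2)\,(q,a-a')\big)^{1/2}.$$
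We show that for all $q,j,j',\xi,\xi'$,
$$\sum_{u \bmod q}^*e_q\big((a'-a)u\big)\,g_{f,j}(u,\xi)\,\overline{g_{f',j'}(u,\xi')}\ \ll\ (q,j^2)(q,j'^2)\,q^{-3/2+\varepsilon}\kappa(q).\tag{3.1}$$

Write $F=j^2f$, $H=j^2M$ and $g(u)=g_{f,j}(u,\xi)$. Squaring out and using (1.3),
$$|g(u)|^2\le q^{-2}\,\#\{z \bmod q:\ 2Hz\equiv0\}\le4q^{-2}(q,j^2)^2(q,a^2).\tag{3.2}$$

If $Hz\equiv0 \pmod q$, then the translation $x\mapsto x+z$ gives $g(u)=e_q(\xi\cdot z)g(u)$. So $g$ vanishes identically unless $\xi$ is orthogonal to the kernel of $H$ modulo $q$. As $H$ is symmetric, we may therefore assume that $\xi\equiv Hy \pmod q$ for some $y\in\mathbb Z^2$.

Let $u$ run over the units modulo $4q$; this multiplies the sum in (3.1) by $2$ or $4$. Completing the square,
$$4\big(uF(x)+\xi\cdot x\big)\equiv\bar u\big(F(2ux+y)-F(y)\big)\pmod{4q}.$$
Hence
$$g(u)=e_{4q}\big(-\bar uF(y)\big)\,\gamma(u),\qquad \gamma(u)=\mathbb E_{z \bmod 4q,\ z\equiv y\,(\mathrm{mod}\ 2)}\ e_{4q}\big(\bar uF(z)\big).$$
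The substitution $z\mapsto\lambda z$ shows that $\gamma(\lambda^2u)=\gamma(u)$ for every unit $\lambda$ modulo $4q$. The same holds for the function $\gamma'$ attached to $f',j',\xi'$.

Consequently $\gamma\overline{\gamma'}$ is a linear combination of the $O(q^\varepsilon)$ real characters modulo $4q$, with coefficients at most $\max|\gamma\gamma'|$ in absolute value. Bound this maximum by (3.2), and apply (K) with modulus $4q$ and $h=4(a'-a)$. This gives (3.1).

## (4). Estimation of the minor arcs

Let $\mathfrak M$ be the union of the arcs with $q\le Q$. We show that
$$\int_{\theta\notin\mathfrak M}|S(\theta)|^2d\theta\ll XQ^{-1/20}.\tag{4.1}$$
Let $\psi$ be the sum of the indicator functions of the arcs with $Q<q\le N$. Then $0\le\psi\le2$, and $\psi\ge1$ outside $\mathfrak M$. So the integral in (4.1) is at most
$$\int\psi|S|^2\le\frac2{|\mathcal F|^2}\sum_a\Big\|\sum_{f\in\mathcal F_a}S_f\Big\|_2^2+\mathbb E_{f,f'}\ 1_{[a\ne a']}\Big|\int\psi\,S_f\overline{S_{f'}}\Big|.\tag{4.2}$$
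By (2.1), Parseval's identity and (1.5), the first term is $O(XQ^{-1+\varepsilon})$.

Now fix $f,f'$ with $a\ne a'$. Insert (2.2), and for fixed $q$ and $\beta$ sum over $u$ by (3.1). Sum over $\xi,\xi'$ by (2.3), and over $j,j'$ by
$$\sum_j\mu^2(j)\frac{(q,j^2)}{j^2}=\prod_p\Big(1+\frac{(q,p^2)}{p^2}\Big)\ll q^\varepsilon.$$
We obtain
$$\Big|\int\psi\,S_f\overline{S_{f'}}\Big|\ll\sum_{Q<q\le N}q^{-3/2+\varepsilon}\kappa(q)\int_{|\beta|<1/(qN)}\big(|w|^{-1}+RD^2qN\big)^2d\beta.$$
The inner integral is $O(X+R^2D^4qN)$. Since $\kappa(q)\le R^3$, its second term contributes $O(R^5D^4N^{3/2+\varepsilon})$ in total. Thus
$$\Big|\int\psi\,S_f\overline{S_{f'}}\Big|\ll X\,\Sigma+X^{4/5},\qquad \Sigma=\sum_{q>Q}q^{-3/2+\varepsilon}\kappa(q).\tag{4.3}$$

Let $\Delta=a^2a'^2|a-a'|$, so that $1\le\Delta\le R^5$. We always have $\kappa(q)\le(q,\Delta)^{3/2}$, and therefore
$$\Sigma\le\sum_{k\mid\Delta}k^{3/2}\sum_{k\mid q}q^{-3/2+\varepsilon}\ll Q^{O(\varepsilon)}.$$
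By (1.4), the pairs with $(a,a')>Q^{1/6}$ contribute $O(XQ^{-1/20})$ to (4.2).

For the remaining pairs, note that $a$, $a'$ and $a-a'$ become pairwise coprime after division by $(a,a')$. Hence $\kappa(q)^2\le(a,a')^5(q,\Delta)\le Q^{5/6}(q,\Delta)$, and
$$\Sigma\le Q^{5/12}\sum_{k\mid\Delta}k^{1/2}\sum_{q>Q,\ k\mid q}q^{-3/2+\varepsilon}\ll Q^{-1/12+O(\varepsilon)},$$
because the inner sum is $O(k^{-1}Q^{-1/2+\varepsilon})$. This proves (4.1).

## (5). The major arcs

Let $\Omega_q$ be the set of $(s,t,x)$ modulo $q$ with $(x_1,x_2,q)=1$. For $v\in\mathcal B$ put
$$G_v(u/q)=\mathbb E_{\Omega_q}\,e_q(u\Phi_v),\qquad \alpha_v(q,n)=\sum_{u \bmod q}^*G_v(u/q)\,e_q(-un),$$
and define
$$\nu(n)=\frac6\pi\,e^{-2\pi n/X}\ \mathbb E_{v\in\mathcal B}\sum_{q\le Q}\alpha_v(q,n).$$
We show that
$$\sum_{X/Q<n\le X}|\omega(n)-\nu(n)|^2\ll XQ^{-1/20}.\tag{5.1}$$

Let $q\le Q$ and $\theta\in\mathcal M(q,u)$. In (2.2), the terms with $\xi\ne0$ contribute $O(RD^2QN)$, by (2.3). In the term $\xi=0$, we replace $e(-a\theta)$ by $e_q(-au)$ at a cost $O(R)$, and we complete the sum over $j$ at a cost $O(D^{-1}|w|^{-1})$.

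The primitive vectors have density $6/\pi^2$ in $\mathbb Z^2$, and they are equidistributed among the classes $x \bmod q$ with $(x_1,x_2,q)=1$. Computing the mean value of $1_{[x\text{ primitive}]}\,e_q(uf(x))$ over $\mathbb Z^2$ in two ways, we find
$$\sum_{j\ge1}\frac{\mu(j)}{j^2}\,g_{f,j}(u,0)=\frac6{\pi^2}\ \mathbb E_{x \bmod q,\ (x_1,x_2,q)=1}\ e_q(uf(x)).$$

Now average over $\mathcal F$. Since $\Phi_v$ is an integer polynomial, the average of $e_q(u\Phi_v)$ over $1\le s,t\le U$ differs from its average over $s,t \bmod q$ by $O(q/U)=O(Q^{-2})$. Hence
$$S(\theta)=\frac{3i}{\pi^2w}\,\mathbb E_v\,G_v(u/q)+O\big(Q^{-2}|w|^{-1}+RD^2QN\big).\tag{5.2}$$

The arcs with $q\le Q$ are disjoint, and there are at most $Q^2$ of them. Let $S_0$ be the main term of (5.2) on these arcs and $0$ elsewhere. The square of the error term has integral $O(XQ^{-2})$ over $\mathfrak M$. With (2.1) and (4.1), this gives
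$$\|\hat\omega-S_0\|_2^2\ll XQ^{-1/20}.$$

Finally, $i/w=2\pi\int_0^\infty e^{-2\pi y/X}e(\beta y)\,dy$. Fourier inversion, with an integration by parts for the tails, yields for $n>0$
$$\int_{|\beta|<1/(qN)}\frac iw\,e(-n\beta)\,d\beta=2\pi e^{-2\pi n/X}+O(qN/n).$$
So for $n>X/Q$ the $n$-th Fourier coefficient of $S_0$ is $\nu(n)+O(Q^4X^{-1/2})$. Parseval's identity now gives (5.1).

## (6). The singular series

Fix $v\in\mathcal B$ and drop it from the notation; all bounds are uniform in $v$. Let
$$\sigma(q,n)=q\ \mathbb E_{\Omega_q}\,1_{[\Phi\equiv n\ (\mathrm{mod}\ q)]}=\sum_{k\mid q}\alpha(k,n).$$
By the Chinese remainder theorem $\sigma$ is multiplicative in $q$, and hence so is $\alpha$. Put
$$W=4\prod_{p\le Q}p,\qquad \mathcal T(n)=\sum_{q\mid W,\ q>Q}\alpha(q,n).$$

Let $p\ge5$. Fix $s,t$ and write $f=f_{v(s,t)}$, $a=a(s,t)$. The congruence $f(x)\equiv n+a \pmod p$ has at most $2p$ solutions, since $f$ is nonzero modulo $p$. If $p\nmid a(n+a)$, it has $p\pm1$ solutions, all nonzero. Averaging over $s,t$ and using (0.4), we get for every $n$
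$$\Big(1-\frac1p\Big)\Big(1-\frac2p\Big)\Big(1-\frac4p\Big)\le\sigma(p,n)\le1+O\Big(\frac1p\Big).$$
In particular $\alpha(p,n)\ll1/p$, so
$$\alpha(q,n)\ll q^{-1+\varepsilon}\qquad(q\mid W,\ n\in\mathbb Z).\tag{6.1}$$
Also $\sigma(24,r)\gg1$ by (0.5). Mertens' estimate then gives
$$\sigma(W,n)\gg(\log Q)^{-7}\qquad\text{if }n\equiv r \pmod{24}.\tag{6.2}$$

Next let $p$ be any prime not dividing $n$, and suppose that $f(x)\equiv n+a$ and $x\not\equiv0 \pmod p$. Then $Mx\not\equiv0 \pmod p$. Indeed, otherwise $p$ would divide both $\det M=a^2$ and $f(x)$, and hence $n$.

For odd $p$, Hensel's lemma now gives $\sigma(p^k,n)=\sigma(p,n)$ for all $k\ge1$. For $p=2$, write
$$f(x+4y)=f(x)+8\big(y^{\mathsf T}Mx+2f(y)\big).$$
The bracket has nonzero gradient in $y$ modulo $2$, so it is equidistributed modulo every power of $2$. Thus $\sigma(2^k,n)=\sigma(8,n)$ for $k\ge3$.

It follows that if $(n,W)=1$ and $q\le Q$, then $\alpha(q,n)=0$ unless $q\mid W$. Hence
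$$\sum_{q\le Q}\alpha(q,n)=\sigma(W,n)-\mathcal T(n)\qquad\text{if }(n,W)=1.\tag{6.3}$$

It remains to show that
$$\sum_{n\le X}|\mathcal T(n)|^2\ll XQ^{-1+\varepsilon}.\tag{6.4}$$
The argument is the usual one for singular series in ternary problems. Let $Y=X^{1/4}$. By Rankin's trick, the terms of $\mathcal T(n)$ with $q>Y$ total
$$\ll Y^{-1/\log Q}\prod_{p\le Q}\Big(1+O\big(p^{-1+1/\log Q}\big)\Big)\ll e^{-\frac14(\log Q)^2}(\log Q)^{O(1)}\ll Q^{-1}.$$
For $q\ne q'$, the functions $\alpha(q,\cdot)$ and $\alpha(q',\cdot)$ have no frequency in common. They are therefore orthogonal on any $qq'$ consecutive integers. By (6.1),
$$\sum_{n\le X}\Big|\sum_{q\mid W,\ Q<q\le Y}\alpha(q,n)\Big|^2\ll X\sum_{q>Q}q^{-2+\varepsilon}+\sum_{q,q'\le Y}(qq')^\varepsilon\ll XQ^{-1+\varepsilon}.$$
This proves (6.4).

## (7). Proof of the Theorem

Let $\mathcal E$ be the set of primes $n\equiv r \pmod{24}$ in $(X/Q,X]$ that are not curvatures. For $n\in\mathcal E$ we have $\omega(n)=0$. We also have $(n,W)=1$, because $n>Q$. By (6.2) and (6.3),
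$$(\log Q)^{-7}\ll\mathbb E_v\,\sigma_v(W,n)\ll|\omega(n)-\nu(n)|+\mathbb E_v\,|\mathcal T_v(n)|.$$
Square this and sum over $\mathcal E$. By (5.1), (6.4) and the Cauchy–Schwarz inequality,
$$|\mathcal E|\ll XQ^{-1/20}(\log Q)^{14}\ll XQ^{-1/21}.$$
There are at most $X/Q$ primes up to $X/Q$, so the first assertion of the Theorem follows.

The number of exceptions is $o(X/\log X)$, and each of the eight reduced classes modulo $24$ contains $(\frac18+o(1))X/\log X$ primes up to $X$. This gives the second assertion. $\square$
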